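\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
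\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Variance renormalisation of $2d$ gPAM by a change of unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerencs\'er and Hsu proved that the two-dimensional generalised parabolic
Anderson model (gPAM), driven by a damped derivative of white noise, converges
in law after renormalisation to a gPAM with a new nonlinearity and a new white
noise. We give a short proof that uses neither regularity structures nor
Feynman diagrams. A Doss--Sussmann transformation, written in divergence form,
turns the equation into a small perturbation of the usual gPAM, and a second
such transformation makes all products classical. The stochastic estimates then
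follow from the Gaussian Poincar\'e inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

The solution theories for singular stochastic PDEs \cite{H14,GIP} begin with the
construction of finitely many polynomials of the noise. Subcriticality ensures
that finitely many suffice, but not that they exist: their variances may
diverge, and subtracting constants does not help in that case. For the
generalised parabolic Anderson model (gPAM) in two dimensions, subcriticality
allows any noise of regularity above $-2$, whereas the first variance diverges
at regularity $-3/2$.

Hairer \cite{H25} showed for the KPZ equation that one can pass such a threshold
by damping the mollified noise. A quadratic function of the noise then converges
in law to a new white noise, which drives the limit. A related weak coupling
limit was obtained in \cite{GT}. For noises that are white in time there are
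proofs by moments \cite{Par} and by It\^o calculus \cite{DG}. The $2d$ gPAM has a
time-independent noise and admits no Da Prato--Debussche decomposition.
Gerencs\'er and Hsu \cite{GH} treated it by proving that the BPHZ models of the
damped noise converge to a nontrivial model above the zero noise. Their proof
uses the general theorems of \cite{CH,HQ}, together with a long case analysis of
the Feynman diagrams generated by trees with four noises.

This paper gives an elementary proof of their main theorem. Let $\xi$ and $\eta$
be independent white noises on $\T^2=(\R/\Z)^2$. Fix a radial mollifier
$\rho\in C_c^\infty(\R^2)$ with $\rho\ge0$ and $\int\rho=1$, and write
$\xi_\eps$, $\eta_\eps$ for the convolutions of the noises with
$\eps^{-2}\rho(\cdot/\eps)$, $\eps\in(0,1]$. Put
\[
\hat\rho(p)=\int_{\R^2}e^{-2\pi i p\cdot x}\rho(x)\,dx,\qquad
c_\rho=\frac{\sqrt3}{2}\,\|\rho*\rho\|_{L^2(\R^2)}.
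\]

\begin{assumption}\label{asn:data}
The nonlinearity $g$ belongs to $C^4_b(\R)$, and the initial condition $\psi$
belongs to $C^\theta(\T^2)$ with $\theta\in(0,1)$.
\end{assumption}

Throughout we write $h=g'g$, so that $h'h=(g')^3g+g''g'g^2$. The limiting
equation is
\begin{equation}\label{eq:limit}
\partial_tu=\Delta u+c_\rho\,h(u)\,\eta,\qquad u(0)=\psi.
\end{equation}
Its renormalised solution is the limit in probability of the solutions of
\begin{equation}\label{eq:limit-approx}
\partial_t\tilde u_\eps=\Delta\tilde u_\eps+c_\rho\,h(\tilde u_\eps)\,\eta_\eps
-\tilde C_\eps\,h'h(\tilde u_\eps),\qquad\tilde u_\eps(0)=\psi,
\end{equation}
see \cite{H14} and \cite[Rem.~1.3]{GH}. Here we fix any constants
$\tilde C_\eps$ such that
\begin{equation}\label{eq:tildeC}
\tilde C_\eps-c_\rho^2\sum_{k\in\Z^2\setminus\{0\}}
\frac{\hat\rho(\eps k)^2}{4\pi^2|k|^2}
\quad\text{has a finite limit as }\eps\to0.
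\end{equation}
This includes the Wick renormalisation used in \cite{GH}, namely
$\tilde C_\eps=c_\rho^2\,\E[\eta_\eps\,K*\eta_\eps]$ for a kernel $K$ that differs
from the Green function by a smooth function. The convergence of
$\tilde u_\eps$ in $C([0,1]\times\T^2)$ will be proved along the way.

\begin{theorem}\label{thm:main}
Under Assumption \ref{asn:data} there are constants $C_\eps$, $\bar C_\eps$,
$\hat C_\eps$ for which the solutions of
\begin{equation}\label{eq:main}
\partial_tu_\eps=\Delta u_\eps+g(u_\eps)\,\eps^{\frac12}\partial_{x_1}\xi_\eps
-C_\eps\,g'g(u_\eps)-\bar C_\eps\,(g')^3g(u_\eps)-\hat C_\eps\,g''g'g^2(u_\eps),
\end{equation}
started from $\psi$, converge in law in $C([0,1]\times\T^2)$, as $\eps\to0$, to
the renormalised solution $u$ of \eqref{eq:limit}. One can take
$\bar C_\eps=\hat C_\eps$, and $(\xi,u_\eps)$ converges in law to $(\xi,u)$ in
$H^{-2}(\T^2)\times C([0,1]\times\T^2)$.
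\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.2 and Rem.~1.4]{GH}, where $g\in C^5_b$ and
$\theta<1/4$. By Plancherel's theorem the constant $c_\rho$ is the same. We do
not reprove the convergence of BPHZ models established there. Our method also
relies on the equation being scalar and the noise being independent of time.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Removing a noise by the flow of its
coefficient is due to Doss \cite{Doss} and Sussmann \cite{Sus}; see \cite{LS} for
parabolic equations with temporal noise. For $g(u)=u$ our substitution is the
exponential transformation of Hairer and Labb\'e \cite{HL}, whose divergence form
underlies the treatment of the Anderson Hamiltonian in \cite{GUZ,MvZ,MO}. The
Poincar\'e inequality replaces diagrams in \cite{LOTT,HS}, and does so in the
presence of variance blowup in \cite{H25,GHS}. Global existence for
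\eqref{eq:limit} was proved in \cite{CFW,SZZ}. We obtain our supremum bound by
comparison with solutions started from constants, an argument found in
\cite{ES,SS}. What we add is the nonlinear divergence form identity
\eqref{eq:key}, and the observation that it reduces \eqref{eq:main} to the usual
gPAM up to errors for which crude bounds suffice.
\end{remark}

Section \ref{sec:det} proves a stability result for smooth equations
(Proposition \ref{prop:det}), states the required convergence of the noises
(Theorem \ref{thm:prob}), and deduces Theorem \ref{thm:main} from the two.
Section \ref{sec:prob} proves Theorem \ref{thm:prob}. Only textbook facts are
used without proof.

\section{The deterministic step}\label{sec:det}

Write $L=\partial_t-\Delta$. Given smooth functions $X,\zeta$ of the space
variable and $c\in\R$, consider
\begin{equation}\label{eq:general}
Lu=-g(u)\Delta X+h(u)\big(\zeta-|\nabla X|^2\big)-c\,h'h(u).
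\end{equation}
Equation \eqref{eq:limit-approx} has this form with $X=0$. So does
\eqref{eq:main}, with $-\Delta X=\eps^{1/2}\partial_{x_1}\xi_\eps$,
$\zeta=|\nabla X|^2-C_\eps$ and $c=\bar C_\eps=\hat C_\eps$.

The following orders of magnitude motivate the argument. In the case of
\eqref{eq:main}, let $Y=(1-\Delta)^{-1}\zeta$. Up to logarithms, $X$ has size
$\eps^{1/2}$, $\nabla X$ has size $\eps^{-1/2}$, and $\nabla Y$ has size $1$. We
therefore look for a form of \eqref{eq:general} in which derivatives of $X$
occur only through $\zeta$. Every other occurrence of $X$ should then be
negligible.

\subsection{Analytic setup}

A rescaling will be needed, so we work on a torus $(\R/N\Z)^2$, $N\in\N$. Norms
are those of the periodic extensions to $\R^2$, and constants do not depend on
$N$. For $s\in(0,1)$ let $[f]_s$ be the H\"older seminorm and
$\|f\|_s=\|f\|_\infty+[f]_s$. For other noninteger $s$, $\|\cdot\|_s$ is the norm
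of $C^s=B^s_{\infty,\infty}$. Fix
\[
0<\alpha<\min(\theta,1/20),\qquad\beta=1-\alpha/2.
\]
Since $\alpha+\beta>1$, the classical product estimate \cite[Sec.~2.8]{BCD} gives
\begin{equation}\label{eq:product}
\|fF\|_{\alpha-1}\lesssim\|f\|_\beta\|F\|_{\alpha-1},\qquad
\|fF\|_{\alpha-1}\lesssim\|fF\|_{\beta-1}\lesssim\|f\|_\alpha\|F\|_{\beta-1}.
\end{equation}
Let $U,\bar U$ take values in the strip $\Sigma=[-1,1]\times\R$ and let
$s\in(0,1)$. For $f\in C^1_b(\Sigma)$ and $f\in C^2_b(\Sigma)$ respectively, the
fundamental theorem of calculus gives
\begin{equation}\label{eq:composition}
\begin{aligned}
\|f(U)\|_s&\lesssim1+[U]_s,\\
\|f(U)-f(\bar U)\|_s&\lesssim\|U-\bar U\|_s+([U]_s+[\bar U]_s)\|U-\bar U\|_\infty.
\end{aligned}
\end{equation}
Let $P_t=e^{t\Delta}$ and let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley
blocks. For some $\kappa>0$, all $t\in(0,1]$ and $s\in\{\alpha,1+\alpha\}$ one
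has (see \cite[Ch.~2]{BCD})
\begin{equation}\label{eq:heat}
\begin{gathered}
\|\Delta_jP_tf\|_\infty\lesssim e^{-\kappa4^jt}\|\Delta_jf\|_\infty,\qquad
\|P_tf\|_\infty\lesssim t^{\frac{\alpha-1}2}\|f\|_{\alpha-1},\\
\|(1-P_t)f\|_\infty\lesssim t^{\frac s2}\|f\|_s,\qquad
\|\nabla^kP_tf\|_\infty\lesssim t^{\frac{\alpha-k}2}[f]_\alpha\quad(k=1,2).
\end{gathered}
\end{equation}

For a space-time function write $w_t=w(t,\cdot)$, and for $T\in(0,1]$ set
\[
\ang{w}_T=\sup_{0\le s<t\le T}\frac{t^{1/2}\|w_t-w_s\|_\infty}{(t-s)^{(1+\alpha)/2}},
\qquad
\tn{w}_T=\ang{w}_T+\sup_{0<t\le T}\big(\|w_t\|_\alpha+t^{1/2}\|w_t\|_{1+\alpha}\big).
\]
By interpolation, $\|\nabla w_t\|_\infty\lesssim t^{(\alpha-1)/2}\tn{w}_T$.
Right-hand sides are measured by
\[
\|F\|_{*,T}=\inf_{F=F^0+F^1+\partial_tF^2}\Big(
\sup_{0<t\le T}t^{1-\alpha/2}\|F^0_t\|_\infty
+\sup_{0<t\le T}t^{1/2}\|F^1_t\|_{\alpha-1}+\ang{F^2}_T\Big).
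\]
The next lemma is the usual Schauder estimate. We give the proof because of the
term $\partial_tF^2$.

\begin{lemma}\label{lem:schauder}
If $w$ is continuous on $[0,T]\times(\R/N\Z)^2$, then
$\tn{w}_T\lesssim\|w_0\|_\alpha+\|Lw\|_{*,T}$, uniformly in $T\in(0,1]$.
\end{lemma}

\begin{proof}
Let $Lw=F^0+F^1+\partial_tF^2$. By homogeneity, suppose that $\|w_0\|_\alpha$ and
the three terms in the definition of $\|\cdot\|_{*,T}$ are at most $1$.
Integrating by parts in Duhamel's formula,
\[
w_t=P_t(w_0+F^2_t-F^2_0)+\int_0^tP_{t-s}\big(F^0_s+F^1_s+\Delta(F^2_s-F^2_t)\big)\,ds.
\]
With $\tau=4^jt$, the first bound in \eqref{eq:heat} shows that
$2^{j\alpha}\|\Delta_jw_t\|_\infty$ is at most a constant times
\[
e^{-\kappa\tau}(1+\tau^{\frac\alpha2})+\int_0^\tau e^{-\kappa(\tau-s)}
\Big(s^{\frac\alpha2-1}+s^{-\frac12}+\tau^{-\frac12}(\tau-s)^{\frac{1+\alpha}2}\Big)ds
\lesssim1\wedge\tau^{-\frac12}.
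\]
Hence $\|w_t\|_\alpha+t^{1/2}\|w_t\|_{1+\alpha}\lesssim1$. For the time
increments put $r=t-s$ and write
\[
w_t-w_s=(1-P_r)(w_t-w_s)+P_r(F^2_t-F^2_s)
+\int_s^tP_r(\Delta w_\tau+F^0_\tau+F^1_\tau)\,d\tau.
\]
For $\tau\in\{s,t\}$ we have
$\|(1-P_r)w_\tau\|_\infty\lesssim r^{(1+\alpha)/2}(\tau\vee r)^{-1/2}$ and
$\tau\vee r\ge t/2$. The integrand is
$O(r^{(\alpha-1)/2}\tau^{-1/2}+\tau^{\alpha/2-1})$, and
$\int_s^t\tau^{-q}d\tau\lesssim rt^{-q}$ for $q\in(0,1)$. All three terms are
therefore $O(r^{(1+\alpha)/2}t^{-1/2})$.
\end{proof}

\begin{definition}\label{def:datum}
A \emph{datum} $(X,Y,\zeta,c)$ consists of three smooth functions on
$(\R/N\Z)^2$ and a real number. Its \emph{lift} is
\[
\bY=(Y,V,Q):=\big(Y,\ \zeta+\Delta Y,\ |\nabla Y|^2-c\big)
\in\cB:=C^\beta\times C^{\alpha-1}\times C^{\alpha-1},
\]
with $\|\bY\|$ the sum of the three norms. Its \emph{defect} is
\[
\delta=\|X\|_\alpha\big(1+\|\nabla Y\|_\alpha^2+|c|\big)
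+\|X\zeta\|_{\alpha-1}+\|X^2\zeta\|_{\alpha-1}+\|X^3\zeta\|_\infty.
\]
\end{definition}

The function $Y$ is auxiliary and does not enter \eqref{eq:general}. For a fixed
datum, \eqref{eq:general} is a semilinear heat equation whose nonlinearity is
$C^2_b$ in $(x,u)$. For $u_0\in C^\theta$ it thus has a unique global classical
solution, the comparison principle holds, and
\begin{equation}\label{eq:qualitative}
\sup_{0<t\le1}\Big(t^{\frac{1-\theta}2}\|\nabla u_t\|_\infty
+t^{1-\frac\theta2}\big(\|\nabla^2u_t\|_\infty+\|\partial_tu_t\|_\infty\big)\Big)<\infty.
\end{equation}

\subsection{Two changes of unknown}

Let $\Phi(y,r)$ and $\Psi(y,r)$ be the flows of $g$ and $h$:
\[
\partial_y\Phi=g(\Phi),\qquad\partial_y\Psi=h(\Psi),\qquad\Phi(0,r)=\Psi(0,r)=r.
\]
Primes on $\Phi$ and $\Psi$ denote derivatives in $r$. On $\Sigma$, the
derivatives of $\Phi$ of orders $1$ to $4$ and those of $\Psi$ of orders $1$ to
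$3$ are bounded. Moreover $\Phi'=\exp\int_0^yg'(\Phi)$ and
$\Psi'=\exp\int_0^yh'(\Psi)$ are bounded below there by a positive constant.
Consequently the functions
\[
f_1=\frac{h(\Psi)}{\Psi'},\qquad f_2=\frac{h'h(\Psi)}{\Psi'},\qquad
f_3=2h'(\Psi),\qquad f_4=\frac{\Psi''}{\Psi'}=\int_0^yh''(\Psi)\Psi'
\]
satisfy
\begin{equation}\label{eq:f}
f_1,f_2,f_3\in C^2_b(\Sigma),\qquad f_4\in C^1_b(\Sigma),\qquad
|f_4|+|\partial_rf_4|\lesssim|y|\quad\text{on }\Sigma.
\end{equation}
Given a datum and a solution $u$ of \eqref{eq:general}, define $v$ and $w$ by
\begin{equation}\label{eq:change}
u=\Phi(X,v),\qquad v=\Psi(Y,w).
\end{equation}
Thus $w=\Psi(-Y,\Phi(-X,u))$ is, at each point, an increasing function of $u$.
We abbreviate
\[
J=\Phi'(X,v),\qquad a=J^2-1,\qquad m=1/\Psi'(Y,w).
\]

\begin{lemma}\label{lem:change}
One has $Lv=h(v)\zeta-c\,h'h(v)+\cR$ and $Lw=\cN+m\cR$, where
\begin{align*}
\cR&=\dv(a\nabla v)-a\,\partial_tv-J\Phi''(X,v)|\nabla v|^2
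+\big(Jh(u)-h(v)\big)\zeta-c\big(Jh'h(u)-h'h(v)\big),\\
\cN&=f_1(Y,w)V+f_2(Y,w)Q+f_3(Y,w)\nabla w\cdot\nabla Y+f_4(Y,w)|\nabla w|^2.
\end{align*}
\end{lemma}

\begin{proof}
Since $\partial_y^2\Phi=h(\Phi)$ and $\partial_y\Phi'=g'(\Phi)\Phi'$, the chain
rule gives
\begin{equation}\label{eq:chain}
Lu=J\,Lv-g(u)\Delta X-h(u)|\nabla X|^2-2g'(u)J\,\nabla X\cdot\nabla v
-\Phi''(X,v)|\nabla v|^2.
\end{equation}
Compare this with \eqref{eq:general}: the terms with $\Delta X$ and
$|\nabla X|^2$ cancel. Substituting $g'(u)J\nabla X=\nabla J-\Phi''(X,v)\nabla v$
and multiplying by $J$, we obtain
\begin{equation}\label{eq:key}
J^2\partial_tv-\dv(J^2\nabla v)
=J\big(h(u)\zeta-c\,h'h(u)-\Phi''(X,v)|\nabla v|^2\big).
\end{equation}
As $J^2=1+a$, this is the first claim. The analogue of \eqref{eq:chain} for
$v=\Psi(Y,w)$ reads
\[
Lw=m\big(Lv+h(v)\Delta Y+h'h(v)|\nabla Y|^2\big)
+2h'(v)\nabla Y\cdot\nabla w+m\Psi''(Y,w)|\nabla w|^2,
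\]
and inserting the first claim gives the second.
\end{proof}

\subsection{Stability}

We first treat small data on a time interval of length one. Write $Pw_0$ for the
function $t\mapsto P_tw_0$.

\begin{lemma}\label{lem:local}
For every $R\ge1$ there is $\gamma=\gamma(R)\in(0,1]$, independent of $N$, with
the following properties. Take a datum with $\|\bY\|+\delta\le\gamma$ and a
solution of \eqref{eq:general} with $u_0\in C^\theta$ and $[w_0]_\alpha\le R$.
Then
\begin{equation}\label{eq:local-bound}
\tn{w-Pw_0}_1\le1.
\end{equation}
If bars denote a second datum and solution of this kind on the same torus, then
\begin{equation}\label{eq:local-lip}
\tn{w-\bar w}_1\lesssim_R\|w_0-\bar w_0\|_\alpha+\|\bY-\bar\bY\|+\delta+\bar\delta.
\end{equation}
\end{lemma}

\begin{proof}
Implicit constants depend only on $R$, $g$ and $\alpha$. Note that
$|X|,|Y|\le1$. Set $z=w-Pw_0$ and suppose for now that $\tn{z}_T\le1$ for some
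$T\in(0,1]$. By the last bound in \eqref{eq:heat} and interpolation, for
$t\le T$,
\begin{equation}\label{eq:w-bounds}
[w_t]_\alpha+\ang{w}_T\lesssim1,\qquad
\|\nabla w_t\|_\infty\lesssim t^{\frac{\alpha-1}2},\qquad
[w_t]_\beta+\|\nabla w_t\|_\alpha\lesssim t^{-\frac12}.
\end{equation}
No bound on $\|w_t\|_\infty$ will be used.

\emph{Step 1: the main term.} Write $f_i$ for $f_i(Y,w_t)$. By
\eqref{eq:composition}, \eqref{eq:f} and \eqref{eq:w-bounds},
\[
\|f_1\|_\beta+\|f_2\|_\beta+\|f_3\nabla w_t\|_\alpha\lesssim t^{-\frac12},\qquad
\big\|f_4|\nabla w_t|^2\big\|_\infty\lesssim\|Y\|_\infty\,t^{\alpha-1}.
\]
Take the first three terms of $\cN$ as $F^1$ and the last as $F^0$. Then
\eqref{eq:product} gives $\|\cN\|_{*,T}\lesssim\|\bY\|$.

\emph{Step 2: the remainder.} We claim that $\|m\cR\|_{*,T}\lesssim\delta$. The
function $\Phi'h(\Phi)$ is in $C^3_b(\Sigma)$, so Taylor's formula in $y$ gives
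$h_1,h_2\in C^1_b(\R)$ such that
\[
Jh(u)-h(v)=h_1(v)X+h_2(v)X^2+O(|X|^3).
\]
Since $X$ and $Y$ do not depend on time,
\[
ma\,\partial_tv=a\,\partial_tw=\partial_t\big[A(\cdot,w)\big],\qquad
A(x,r)=\int_0^r\Big(\Phi'\big(X(x),\Psi(Y(x),r')\big)^2-1\Big)dr'.
\]
Therefore $m\cR=F^0+F^1+\partial_tF^2$, with
\begin{align*}
F^0&=-a\nabla m\cdot\nabla v-mJ\Phi''(X,v)|\nabla v|^2
-cm\big(Jh'h(u)-h'h(v)\big)+O(|X^3\zeta|),\\
F^1&=\dv(a\,m\nabla v)+mh_1(v)\,X\zeta+mh_2(v)\,X^2\zeta,\\
F^2&=-A(\cdot,w).
\end{align*}
The functions $a$, $\partial_rA$, $\Phi''(X,v)$ and $Jh'h(u)-h'h(v)$ are all
$O(|X|)$, because $\Phi(0,r)=r$. In particular
$\ang{F^2}_T\lesssim\|X\|_\infty\ang{w}_T\lesssim\delta$. Next,
$|\nabla m|+|\nabla v|\lesssim\|\nabla Y\|_\infty+t^{(\alpha-1)/2}$, so
\[
\|F^0_t\|_\infty\lesssim\|X\|_\infty\big(\|\nabla Y\|_\infty^2+t^{\alpha-1}+|c|\big)
+\|X^3\zeta\|_\infty\lesssim\delta\,t^{\alpha-1}.
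\]
For $F^1$, apply \eqref{eq:composition} to $(\Phi')^2$ with $U=(X,v)$ and
$\bar U=(0,v)$. As $[v_t]_\alpha\lesssim1$, this gives
$\|a_t\|_\alpha\lesssim\|X\|_\alpha$. Also $m\nabla v=f_1\nabla Y+\nabla w$, and
$mh_i(v)$ is a $C^1_b$ function of $(Y,w)$, so its $C^\beta$ norm is
$O(t^{-1/2})$. Using \eqref{eq:product},
\[
\|F^1_t\|_{\alpha-1}\lesssim\|X\|_\alpha\big(\|\nabla Y\|_\alpha+t^{-\frac12}\big)
+t^{-\frac12}\big(\|X\zeta\|_{\alpha-1}+\|X^2\zeta\|_{\alpha-1}\big)
\lesssim\delta\,t^{-\frac12}.
\]
This proves the claim.

\emph{Step 3: proof of \eqref{eq:local-bound}.} By Steps 1 and 2 and Lemmas
\ref{lem:schauder} and \ref{lem:change}, $\tn{z}_T\le1$ implies
$\tn{z}_T\lesssim\gamma$, hence $\tn{z}_T\le1/2$ if $\gamma$ is small. The
property \eqref{eq:qualitative} passes from $u$ to $w$ by the chain rule, and
then to $z$. As $z_0=0$ and $\theta>\alpha$, interpolation shows that
$T\mapsto\tn{z}_T$ is finite and continuous, and tends to $0$ as $T\to0$. It can
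therefore never reach the value $1$.

\emph{Step 4: proof of \eqref{eq:local-lip}.} Steps 1 and 2 now apply to both
solutions with $T=1$. Let $\bar f_i=f_i(\bar Y,\bar w_t)$ and
$D=\|Y-\bar Y\|_\beta+\tn{w-\bar w}_1<\infty$. Again by \eqref{eq:composition},
\eqref{eq:f} and \eqref{eq:w-bounds},
\begin{align*}
\|f_1-\bar f_1\|_\beta+\|f_2-\bar f_2\|_\beta
+\|f_3\nabla w_t-\bar f_3\nabla\bar w_t\|_\alpha&\lesssim t^{-\frac12}D,\\
\big\|f_4|\nabla w_t|^2-\bar f_4|\nabla\bar w_t|^2\big\|_\infty
&\lesssim t^{\alpha-1}\big(\gamma D+\|Y-\bar Y\|_\infty\big).
\end{align*}
Together with Step 1 and \eqref{eq:product} this yields
$\|\cN-\bar\cN\|_{*,1}\lesssim\gamma D+\|\bY-\bar\bY\|$. Bounding the two
remainders separately by Step 2, Lemma \ref{lem:schauder} gives
\[
\tn{w-\bar w}_1\lesssim\|w_0-\bar w_0\|_\alpha+\gamma\tn{w-\bar w}_1
+\|\bY-\bar\bY\|+\delta+\bar\delta.
\]
For small $\gamma$ the second term is absorbed into the left-hand side.
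\end{proof}

\begin{proposition}\label{prop:det}
Let $(X_n,Y_n,\zeta_n,c_n)$ be data on $\T^2$ whose lifts $\bY_n$ converge in
$\cB$ and whose defects $\delta_n$ tend to $0$. Then the solutions $u^n$ of
\eqref{eq:general} started from $\psi$ converge in $C([0,1]\times\T^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to small data.} Let $\gamma\in(0,1]$. Choose $n_0$ with
$\|Y_n-Y_{n_0}\|_\beta\le\gamma/2$ for $n\ge n_0$, and replace $Y_n$ by
$Y_n-Y_{n_0}$. This does not affect $u^n$. It changes $V_n$ and $Q_n$ into
\[
V_n-\Delta Y_{n_0}\qquad\text{and}\qquad
Q_n-2\nabla Y_n\cdot\nabla Y_{n_0}+|\nabla Y_{n_0}|^2.
\]
As $Y_{n_0}$ is smooth, the lifts still converge and the defects still vanish in
the limit. Next, if $u$ solves \eqref{eq:general}, then $u(t/N^2,x/N)$ solves it
on $(\R/N\Z)^2$ for the datum
\[
\big(X(\cdot/N),\ Y(\cdot/N),\ N^{-2}\zeta(\cdot/N),\ N^{-2}c\big).
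\]
The functions $V$, $Q$ and $X^j\zeta$ transform like $\zeta$. We have
\[
\|f(\cdot/N)\|_s\le\|f\|_s\quad(0<s<1),\qquad
\|N^{-2}f(\cdot/N)\|_{\alpha-1}\lesssim N^{-1}\|f\|_{\alpha-1},
\]
where the second bound follows by writing $f=f_0-\dv\nabla f_0$ with
$f_0=(1-\Delta)^{-1}f\in C^{1+\alpha}$. So for a large fixed $N$ the new data
satisfy the hypotheses of the proposition on $(\R/N\Z)^2$, and in addition
$\|\bY_n\|+\delta_n\le\gamma$ for all large $n$. We call this a
\emph{$\gamma$-normalisation}, and from then on consider only such $n$. The time
interval becomes $[0,N^2]$, and the functions $w^n$ defined by \eqref{eq:change}
satisfy
\begin{equation}\label{eq:uw}
|u^n-w^n|\le K_0:=\|g\|_\infty+\|h\|_\infty,\qquad[w^n_0]_\alpha\le R_0.
\end{equation}
Here $R_0$ depends on $g$, $\alpha$ and $\psi$, but not on the normalisation.

\emph{Step 2: a supremum bound.} Take a $\gamma(1)$-normalisation. Let $j\ge0$
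be an integer and $M=\max w^n_j$. Apply \eqref{eq:local-bound} to the solution of
\eqref{eq:general} started at time $j$ from $\Phi(X_n,\Psi(Y_n,M))$. Its
transform \eqref{eq:change} starts from the constant $M$, and so stays below
$M+1$ until time $j+1$. By the comparison principle this solution dominates
$u^n$, whence $w^n\le M+1$ on $[j,j+1]$. The minimum is treated in the same way.
Iterating $N^2$ times and using \eqref{eq:uw}, we find that in the original
variables
\[
K:=\sup_n\|u^n\|_{L^\infty([0,1]\times\T^2)}<\infty.
\]

\emph{Step 3: convergence.} Choose $R\ge R_0$ such that $[P_1f]_\alpha\le R-1$
whenever $\|f\|_\infty\le K+K_0$. Return to the original data and take a
$\gamma(R)$-normalisation. By \eqref{eq:uw}, $|w^n|\le K+K_0$ on $[0,N^2]$. If
$[w^n_j]_\alpha\le R$ for an integer $j<N^2$, then \eqref{eq:local-bound} gives
\[
[w^n_{j+1}]_\alpha\le[P_1w^n_j]_\alpha+1\le R.
\]
By induction, Lemma \ref{lem:local} applies on each of the $N^2$ unit intervals.
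The initial conditions $w^n_0=\Psi(-Y_n,\Phi(-X_n,\psi(\cdot/N)))$ converge in
$C^\alpha$, since $X_n$ and $Y_n$ do. Applying \eqref{eq:local-lip} $N^2$ times
shows that $w^n$ is uniformly Cauchy on $[0,N^2]$. Hence so is
$u^n=\Phi(X_n,\Psi(Y_n,w^n))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\cM$ be the closure in $\cB$ of the set of lifts of data on $\T^2$. It is a
Polish space, since lifts are smooth. Let $X_\eps$ be the mean-zero solution of
$-\Delta X_\eps=\eps^{1/2}\partial_{x_1}\xi_\eps$, and set
\[
C_\eps=\E|\nabla X_\eps(0)|^2,\quad\zeta_\eps=|\nabla X_\eps|^2-C_\eps,\quad
Y_\eps=(1-\Delta)^{-1}\zeta_\eps,\quad\tilde Y_\eps=c_\rho(1-\Delta)^{-1}\eta_\eps.
\]
The limit $b=\lim_{\eps\to0}\big(\tilde C_\eps-\E|\nabla\tilde Y_\eps(0)|^2\big)$
exists by \eqref{eq:tildeC}, because
$\lambda^{-1}-\lambda(1+\lambda)^{-2}=O(|k|^{-4})$ for $\lambda=4\pi^2|k|^2$. We
choose
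\[
\bar C_\eps=\hat C_\eps=\E|\nabla Y_\eps(0)|^2+b.
\]
Then \eqref{eq:main} is \eqref{eq:general} for the datum
$(X_\eps,Y_\eps,\zeta_\eps,\bar C_\eps)$, whose lift and defect we denote by
$\bY_\eps$ and $\delta_\eps$. Likewise \eqref{eq:limit-approx} is
\eqref{eq:general} for the datum
$(0,\tilde Y_\eps,c_\rho\eta_\eps,\tilde C_\eps)$, which has defect $0$ and whose
lift we denote by $\tilde\bY_\eps$. Section \ref{sec:prob} establishes the
following.

\begin{theorem}\label{thm:prob}
There is an $\cM$-valued random variable $\bY$ such that, as $\eps\to0$,
\begin{enumerate}
\item[(i)] $\delta_\eps\to0$ in probability;
\item[(ii)] $\tilde\bY_\eps\to\bY$ in probability;
\item[(iii)] the family $(\bY_\eps)$ is tight, and
$(\xi,\bY_\eps)\to(\xi,\bY)$ in law in $H^{-2}\times\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Interlacing two sequences shows that the limit in Proposition \ref{prop:det}
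depends only on $\lim\bY_n$. Every point of $\cM$ is a limit of lifts of data
with $X=0$, and such data have defect $0$. So the proposition defines a map
$\cS:\cM\to C([0,1]\times\T^2)$, which is continuous by a diagonal argument. By
(ii), $\tilde u_\eps\to\cS(\bY)$ in probability. That is, $\cS(\bY)$ is the
renormalised solution $u$ of \eqref{eq:limit}.

Consider all data whose lift lies in a given compact subset of $\cM$ and whose
defect is at most $r$. The distance between the solution and the image of the
lift under $\cS$ tends to $0$ with $r$, uniformly over these data. Otherwise a
subsequence with convergent lifts would contradict Proposition \ref{prop:det}
and the continuity of $\cS$. By (i) and tightness it follows that
$u_\eps-\cS(\bY_\eps)\to0$ in probability. Finally, (iii) gives
$(\xi,\cS(\bY_\eps))\to(\xi,u)$ in law.
\end{proof}

\section{The probabilistic step}\label{sec:prob}

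It remains to prove Theorem \ref{thm:prob}. We mostly drop the subscript $\eps$,
and all implicit constants are uniform in $\eps$. Write
$e_k(x)=e^{2\pi ik\cdot x}$, $\hat f(k)=\int_{\T^2}fe_{-k}$ and
$\ang{k}=1+|k|$. We use two standard facts about a random variable $F$ in an
inhomogeneous Wiener chaos of fixed order \cite[Ch.~2]{NP}. The first is
hypercontractivity: $\E|F|^q\lesssim_q(\E|F|^2)^{q/2}$ for $2\le q<\infty$. The
second is the Poincar\'e inequality $\Var F\le\E\|DF\|_{L^2(\T^2)}^2$, where $D$
is the Malliavin derivative.

If $Z$ is a smooth stationary field on $\T^2$ in a chaos of fixed order, then
\begin{equation}\label{eq:kolmogorov}
\E\|Z\|_{s'}^2\lesssim\E\|Z\|_{H^s}^2\asymp\sum_k\ang{k}^{2s}\,\E|\hat Z(k)|^2,
\qquad s'<s.
\end{equation}
Indeed, by stationarity the second moment of $(1-\Delta)^{s/2}Z(x)$ equals
$\E\|Z\|^2_{H^s}$ for every $x$. Hypercontractivity then bounds
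$(1-\Delta)^{s/2}Z$ in $L^q(\Omega\times\T^2)$, and Sobolev embedding with large
$q$ gives \eqref{eq:kolmogorov}.

\subsection{The variance bound}

We have $X=\cK\xi$ and $\nabla X=\cT\xi$, where $\cK$ and $\cT$ are the Fourier
multipliers with symbols $\chi(p)$ and $\eps^{1/2}\nu(\eps p)$, given by
\[
\chi(p)=\eps^{\frac12}\frac{ip_1}{2\pi|p|^2}\hat\rho(\eps p),\qquad
\nu(p)=-\frac{p_1\,p}{|p|^2}\hat\rho(p),\qquad\chi(0)=0,\quad\nu(0)=0.
\]
Since $|\nu|\le1$ and $\hat\rho$ decays rapidly,
\begin{equation}\label{eq:X}
\|\cT\|_{L^2\to L^2}\le\eps^{\frac12},\qquad
\E\|X\|_{H^s}^2\lesssim\eps\sum_{p\ne0}|p|^{2s-2}\hat\rho(\eps p)^2
\lesssim\eps^{1-2s}\quad(s>0).
\end{equation}
In particular $C_\eps\lesssim\eps^{-1}$. Put
$\sigma^2=\E X(0)^2=\sum_p|\chi(p)|^2$.

\begin{lemma}\label{lem:variance}
Uniformly in $k\in\Z^2$ and in finitely supported $\mu:\Z^2\to\R$,
\begin{gather}
\E\big|\widehat{X^j\zeta}(k)\big|^2\lesssim\sigma^{2j}\qquad(j=0,1,2),
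\label{eq:var1}\\
\Var\Big(\sum_p\mu_p\,\hat\zeta(p)\hat\zeta(k-p)\Big)\lesssim\sum_p\mu_p^2.
\label{eq:var2}
\end{gather}
\end{lemma}

\begin{proof}
The derivatives of $X$ and $\zeta$ in a direction $f\in L^2$ are $D_fX=\cK f$ and
$D_f\zeta=2\nabla X\cdot\cT f$. Suppose that
$D_fF=\int(W\,D_f\zeta+U\,D_fX)$ for all $f$, with $W(x)$ in the chaos of order
at most two. The Poincar\'e inequality and \eqref{eq:X} give
\begin{equation}\label{eq:poincare}
\begin{aligned}
\Var F&\lesssim\eps\,\E\|W\nabla X\|_{L^2}^2+\sum_p|\chi(p)|^2\,\E|\hat U(p)|^2\\
&\lesssim\E\|W\|_{L^2}^2+\sigma^2\sup_p\E|\hat U(p)|^2.
\end{aligned}
\end{equation}
The second line uses $\E|W(x)\nabla X(x)|^2\lesssim C_\eps\,\E|W(x)|^2$, which
follows from the Cauchy--Schwarz inequality and hypercontractivity.

By stationarity $\E[X\nabla X]=\frac12\nabla\E X^2=0$, so the jointly Gaussian
variables $X(x)$ and $\nabla X(x)$ are independent. Hence $X^j\zeta$ is centred.
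For $F=\widehat{X^j\zeta}(k)$ we have $W=X^je_{-k}$ and
$U=jX^{j-1}\zeta e_{-k}$, with $U=0$ if $j=0$. So \eqref{eq:var1} follows from
\eqref{eq:poincare} by induction on $j$.

For the sum in \eqref{eq:var2} we have $U=0$ and
$W=\sum_p(\mu_p+\mu_{k-p})\hat\zeta(k-p)e_{-p}$. Parseval's identity and
\eqref{eq:var1} with $j=0$ give $\E\|W\|_{L^2}^2\lesssim\sum_p\mu_p^2$.
\end{proof}

\subsection{The new white noise}

\begin{lemma}\label{lem:clt}
As $\eps\to0$, $\E|\hat\zeta(k)|^2\to c_\rho^2$ for each $k$, and the Fourier
coefficients of $(\xi,\zeta)$ converge in finite-dimensional distributions to
those of $(\xi,c_\rho\eta)$.
\end{lemma}

\begin{proof}
The function $\nu$ is even, bounded, rapidly decaying, and continuous away from
the origin. By Wick's formula and convergence of Riemann sums,
\[
\E|\hat\zeta(k)|^2=2\eps^2\sum_p\big(\nu(\eps p)\cdot\nu(\eps k-\eps p)\big)^2
\longrightarrow2\int_{\R^2}\frac{p_1^4}{|p|^4}\hat\rho(p)^4\,dp
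=\frac34\int_{\R^2}\hat\rho^4=c_\rho^2.
\]
Here we used that $\hat\rho$ is radial and that $\cos^4$ has mean $3/8$.

Let $\varphi,\phi$ be real trigonometric polynomials. Then $\int\zeta\varphi$ is
the centred quadratic form in $\xi$ associated with the symmetric trace class
operator $\cT^*\varphi\,\cT$. By \eqref{eq:X} its eigenvalues satisfy
$|\lambda_j|\le\eps\|\varphi\|_\infty$. In an orthonormal eigenbasis,
\[
F:=\xi(\phi)+\int\zeta\varphi=\sum_j\big(d_jG_j+\lambda_j(G_j^2-1)\big)
\]
with independent standard Gaussians $G_j$. We have
$\sum d_j^2=\|\phi\|_{L^2}^2$ and, by stationarity,
$2\sum\lambda_j^2=\sum_k|\hat\varphi(k)|^2\,\E|\hat\zeta(k)|^2
\to c_\rho^2\|\varphi\|_{L^2}^2$. Therefore
\[
\E e^{iF}=\prod_j\frac{e^{-i\lambda_j}}{\sqrt{1-2i\lambda_j}}
\exp\Big(-\frac{d_j^2}{2(1-2i\lambda_j)}\Big)
=\exp\Big(-(1+O(\eps))\sum_j\big(\tfrac12d_j^2+\lambda_j^2\big)\Big)
\]
converges to $\exp(-\frac12\|\phi\|_{L^2}^2-\frac12c_\rho^2\|\varphi\|_{L^2}^2)$,
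as required.
\end{proof}

\subsection{The vanishing terms}

\begin{proof}[Proof of Theorem \ref{thm:prob} (i)]
Write $\OP(r_\eps)$ for a quantity whose ratio to $r_\eps$ is bounded in
probability. Using \eqref{eq:kolmogorov} and \eqref{eq:X} with $s=2\alpha$ and
$s=1+2\alpha$,
\[
\sigma\lesssim\eps^{\frac12-2\alpha},\qquad
\|X\|_\alpha=\OP(\eps^{\frac12-2\alpha}),\qquad
\|\zeta\|_\infty\le\|\nabla X\|_\infty^2+C_\eps=\OP(\eps^{-1-4\alpha}).
\]
In particular $\|X^3\zeta\|_\infty=\OP(\eps^{1/2-10\alpha})$.

For $j=0,1,2$, the independence of $X(x)$ and $\nabla X(x)$ gives
$\E\|X^j\zeta\|_{L^2}^2\lesssim\sigma^{2j}\eps^{-2}$. We use this for the
frequencies $|k|>1/\eps$ and \eqref{eq:var1} for the others:
\[
\E\|X^j\zeta\|_{H^{2\alpha-1}}^2\lesssim\sigma^{2j}
\Big(\sum_{|k|\le1/\eps}\ang{k}^{4\alpha-2}+\eps^{2-4\alpha}\eps^{-2}\Big)
\lesssim\sigma^{2j}\eps^{-4\alpha}.
\]
By \eqref{eq:kolmogorov}, the cases $j=1,2$ show that
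$\|X\zeta\|_{\alpha-1}+\|X^2\zeta\|_{\alpha-1}=\OP(\eps^{1/2-4\alpha})$. The case
$j=0$ gives $\E\|\nabla Y\|_\alpha^2\lesssim\eps^{-4\alpha}$, hence also
$|\bar C_\eps|\lesssim\eps^{-4\alpha}$. Altogether
$\delta_\eps=\OP(\eps^{1/2-10\alpha})$, and $\alpha<1/20$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm:prob} (ii) and (iii)]
Put $Z_\eps=|\nabla Y_\eps|^2-\E|\nabla Y_\eps|^2$, and define $\tilde Z_\eps$ in
the same way from $\tilde Y_\eps$. Then
\[
\bY_\eps=(Y_\eps,Y_\eps,Z_\eps-b),\qquad
\tilde\bY_\eps=(\tilde Y_\eps,\tilde Y_\eps,\tilde Z_\eps-b_\eps),
\]
with constants $b_\eps\to b$. In Fourier variables,
\begin{equation}\label{eq:series}
\hat Z_\eps(k)=\sum_p\mu_{k,p}\Big(\hat\zeta(p)\hat\zeta(k-p)
-\E\big[\hat\zeta(p)\hat\zeta(k-p)\big]\Big),
\end{equation}
with the $\eps$-independent coefficients
\[
\mu_{k,p}=\frac{-4\pi^2\,p\cdot(k-p)}{(1+4\pi^2|p|^2)(1+4\pi^2|k-p|^2)}.
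\]
One of $\ang{p}$ and $\ang{k-p}$ is at least $\ang{k}/2$, so
\begin{equation}\label{eq:mu}
\sum_p\mu_{k,p}^2\lesssim\sum_p\ang{p}^{-2}\ang{k-p}^{-2}
\lesssim\ang{k}^{-1}\sum_p\ang{p}^{-3}\lesssim\ang{k}^{-1}.
\end{equation}

The Fourier coefficients of $\tilde Z_\eps$ are given by \eqref{eq:series} with
$c_\rho\eta$ in place of $\zeta$ and
$\mu_{k,p}\hat\rho(\eps p)\hat\rho(\eps k-\eps p)$ in place of $\mu_{k,p}$. By
Wick's formula, \eqref{eq:var2} also holds for $c_\rho\eta$. Hence
\eqref{eq:mu} and dominated convergence show that $\tilde Z_\eps$ converges in
$L^2(\Omega;H^s)$ for every $s<-1/2$. The limit $Z_0$ is given by
\eqref{eq:series} with $c_\rho\eta$ in place of $\zeta$. Similarly,
$\tilde Y_\eps\to Y_0=c_\rho(1-\Delta)^{-1}\eta$ in $L^2(\Omega;H^s)$ for every
$s<1$. Applying \eqref{eq:kolmogorov} to differences proves (ii), with
$\bY=(Y_0,Y_0,Z_0-b)$.

By Lemma \ref{lem:variance} and \eqref{eq:mu},
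$\E|\hat Y_\eps(k)|^2\lesssim\ang{k}^{-4}$ and
$\E|\hat Z_\eps(k)|^2\lesssim\ang{k}^{-1}$. By \eqref{eq:kolmogorov}, the pair
$(Y_\eps,Z_\eps)$ is then bounded in mean square in
$C^{1-\alpha/4}\times C^{-3/4}$. On $\T^2$ this space embeds compactly in
$C^\beta\times C^{\alpha-1}$, so $(\bY_\eps)$ is tight in $\cM$.

To identify the limit it suffices to consider finitely many Fourier coefficients
of $(\xi,Y_\eps,Z_\eps)$. If the series \eqref{eq:series} are truncated to
$|p|\le n$, then Lemma \ref{lem:clt} gives their joint convergence in law to the
correspondingly truncated coefficients of $(\xi,Y_0,Z_0)$. By \eqref{eq:var2},
the mean square truncation error is at most a constant times
$\sum_{|p|>n}\mu_{k,p}^2$, uniformly in $\eps$ and also for $Z_0$. Letting
$n\to\infty$ proves (iii).
\end{proof}

\begin{thebibliography}{LOTT24}
\small

\bibitem[BCD11]{BCD}
H.~Bahouri, J.-Y.~Chemin, R.~Danchin.
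\emph{Fourier Analysis and Nonlinear Partial Differential Equations}.
Springer, 2011.

\bibitem[CFW24]{CFW}
A.~Chandra, G.~de Lima Feltes, H.~Weber.
A priori bounds for 2-d generalised Parabolic Anderson Model.
arXiv:2402.05544.

\bibitem[CH16]{CH}
A.~Chandra, M.~Hairer.
An analytic BPHZ theorem for regularity structures.
arXiv:1612.08138.

\bibitem[DG26]{DG}
K.~Dareiotis, M.~Gerencs\'er.
It\^o perspective on variance renormalisation.
arXiv:2603.22272.

\bibitem[Dos77]{Doss}
H.~Doss.
Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
\emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{13} (1977), 99--125.

\bibitem[ES26]{ES}
S.~Esquivel, F.~Schwarzfischer.
A priori bounds for the generalized parabolic Anderson model in the full
subcritical regime. arXiv:2608.22911.

\bibitem[GH26]{GH}
M.~Gerencs\'er, Y.-S.~Hsu.
Variance renormalisation in regularity structures -- the case of $2d$ gPAM.
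arXiv:2602.17369.

\bibitem[GHS26]{GHS}
M.~Gerencs\'er, Y.-S.~Hsu, R.~Steele.
The sharp rate of probabilistically strong convergence to the KPZ equation.
arXiv:2609.02755.

\bibitem[GIP15]{GIP}
M.~Gubinelli, P.~Imkeller, N.~Perkowski.
Paracontrolled distributions and singular PDEs.
\emph{Forum Math. Pi} \textbf{3} (2015), e6.

\bibitem[GT24]{GT}
M.~Gerencs\'er, F.~Toninelli.
Weak coupling limit of KPZ with rougher than white noise.
arXiv:2406.08364.

\bibitem[GUZ20]{GUZ}
M.~Gubinelli, B.~Ugurcan, I.~Zachhuber.
Semilinear evolution equations for the Anderson Hamiltonian in two and three
dimensions. \emph{Stoch. PDE Anal. Comput.} \textbf{8} (2020), 82--149.

\bibitem[Hai14]{H14}
M.~Hairer.
A theory of regularity structures.
\emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem[Hai24]{H25}
M.~Hairer.
Renormalisation in the presence of variance blowup.
arXiv:2401.10868.

\bibitem[HL15]{HL}
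M.~Hairer, C.~Labb\'e.
A simple construction of the continuum parabolic Anderson model on $\R^2$.
\emph{Electron. Commun. Probab.} \textbf{20} (2015).

\bibitem[HQ18]{HQ}
M.~Hairer, J.~Quastel.
A class of growth models rescaling to KPZ.
\emph{Forum Math. Pi} \textbf{6} (2018), e3.

\bibitem[HS24]{HS}
M.~Hairer, R.~Steele.
The BPHZ theorem for regularity structures via the spectral gap inequality.
\emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).

\bibitem[LOTT24]{LOTT}
P.~Linares, F.~Otto, M.~Tempelmayr, P.~Tsatsoulis.
A diagram-free approach to the stochastic estimates in regularity structures.
\emph{Invent. Math.} \textbf{237} (2024).

\bibitem[LS00]{LS}
P.-L.~Lions, P.~E.~Souganidis.
Fully nonlinear stochastic pde with semilinear stochastic dependence.
\emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{331} (2000), 617--624.

\bibitem[MO23]{MO}
A.~Mouzard, E.~M.~Ouhabaz.
A simple construction of the Anderson operator via its quadratic form in
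dimensions two and three. arXiv:2309.02821.

\bibitem[MvZ22]{MvZ}
T.~Matsuda, W.~van Zuijlen.
Anderson Hamiltonians with singular potentials.
arXiv:2211.01199.

\bibitem[NP12]{NP}
I.~Nourdin, G.~Peccati.
\emph{Normal Approximations with Malliavin Calculus}.
Cambridge University Press, 2012.

\bibitem[Par24]{Par}
S.~Parekh.
Moment-based approach for two erratic KPZ scaling limits.
arXiv:2411.06571.

\bibitem[SS26]{SS}
J.~Sauer, R.~Steele.
Pathwise global-in-time existence for the generalised KPZ equation in the full
subcritical regime. arXiv:2609.09096.

\bibitem[SZZ24]{SZZ}
H.~Shen, R.~Zhu, X.~Zhu.
Global well-posedness for 2D generalized Parabolic Anderson Model via
paracontrolled calculus. arXiv:2402.19137.

\end{thebibliography}
\end{document}
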